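# H¹-Elliptic Least-Squares Methods with Nodal Finite Elements for General Second-Order Elliptic Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we construct a first-order system least-squares functional for general second-order elliptic equations that contains only weighted $L^2$ residuals and is equivalent to a product $H^1$ norm. The equation can be indefinite, and its coefficients need only be bounded and measurable. The domain can be any bounded Lipschitz domain, with Dirichlet, Neumann, or mixed boundary conditions. The smoothness and convexity restrictions of the classical div-curl method are thus removed. The main tool is a regular decomposition of the flux whose components are determined by local first-order gauge equations, weighted by the distance to the boundary. Continuous Lagrange elements for all unknowns are quasi-optimal on every mesh, the functional is a reliable and efficient error estimator, and scalar Laplacians give a uniform preconditioner. For the Dirichlet problem, linear elements attain the optimal rate $h^s$ for $H^s$ fluxes, $0<s\le1$, and the optimal rate on graded meshes. We also obtain $H^1$-elliptic formulations of the Stokes equations and of the Maxwell equations with rough coefficients on Lipschitz domains.

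## 1. Introduction

A least-squares finite element method (LSFEM) rewrites a boundary value problem as a first-order system and minimizes its residuals; see [4, 8, 9]. If the functional is equivalent to a norm, the method is stable on every mesh, even for an indefinite equation, and the value of the functional measures the error. In the most favorable case this norm is a product of scalar $H^1$ norms, and the functional is called *$H^1$-elliptic*. Nodal elements and solvers for the scalar Laplacian can then be used for every unknown. This is the goal of the first-order system least-squares (FOSLS) program of Cai, Manteuffel, and McCormick [9].

### 1.1. Ellipticity results for various least-squares formulations

Consider $-\nabla\cdot(A\nabla u)+Xu=f$, where $X$ contains the lower-order terms, and let $\sigma=-A\nabla u$. The div functional of [8] needs no regularity, but it controls $\sigma$ only in $H(\mathrm{div})$. The div-curl functional of [9] adds the equation $\nabla\times(A^{-1}\sigma)=0$. It is $H^1$-elliptic if $A$ is smooth and the domain is smooth or convex.

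Liang and Zhang [23, Section 9] extend the div-curl method to nonconforming elements and explain why both restrictions are serious. If $A$ jumps, the flux is in general not in $H^1$. If the domain has a reentrant edge, $H^1$ fields are not dense in the div-curl space [12], and nodal approximations can converge to a wrong limit. For general problems, they therefore use Raviart–Thomas and Nédélec elements.

Several remedies retain nodal elements.

- Singular basis functions are added in [3] for planar interface problems. The singularities have to be computed.
- Weighted FOSLS [22] and weighted regularization [13] weaken the functional near corners and edges. They treat boundary singularities and do not cover general bounded measurable coefficients.
- FOSLL* [10, 24] solves an adjoint system and approximates the original unknowns in $L^2$.
- The methods of [5, 6] use negative norms or mesh-dependent substitutes for them.

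To our knowledge, no $H^1$-elliptic $L^2$ functional has been available for the general problem under the sole assumption that it is well posed.

### 1.2. Contributions of this paper

We construct such a functional. To describe it, take the Dirichlet problem in three dimensions, and let $\rho$ be comparable to the distance to the boundary. We write the flux as $\sigma=Y+\nabla\times\Psi$ and minimize

$$
\begin{aligned}
\mathcal J(u,Y,\Psi;f)={}&\|A\nabla u+Y+\nabla\times\Psi\|^2+\|\rho(\nabla\cdot Y+Xu-f)\|^2\\
&+\|\rho\,\nabla\times Y-5\rho^{-1}\Psi\|^2+\|\rho^2\nabla\cdot(\rho^{-2}\Psi)\|^2 .
\end{aligned}\tag{1.1}
$$

The last two terms are gauge equations and do not involve the coefficients. We prove that the minimum is zero, that the minimizer gives the exact solution, and that

$$
\mathcal J(u,Y,\Psi;0)\approx\|u\|_1^2+\|\nabla(\rho Y)\|^2+\|\nabla\Psi\|^2
\qquad\text{for all }u,\ \rho Y,\ \Psi\in H^1_0(\Omega).
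$$

The coefficients are only in $L^\infty$, and the domain only has to admit Hardy's inequality. Theorem 4.2 proves this in every dimension, together with its counterpart for mixed boundary conditions on Lipschitz domains. No condition on the topology is needed. The costs are the additional unknown $\Psi$, which is a single scalar in two dimensions, and zeroth-order coefficients of size $1/\rho$.

An additional unknown could have singularities that lower the convergence rate. For the Dirichlet problem, we show that this does not happen in the range of Sobolev regularity used by linear elements. Since the gauge is independent of the equation, it also applies to the Stokes and Maxwell equations.

We use several earlier ideas. Regular decompositions on Lipschitz domains are well known. They are constructed by extension or by integral operators [14], and they underlie the preconditioners of [20]. An $H^1$ stream function is singled out in [21] by conditions posed in the whole space. Solving an underdetermined equation by minimizing a norm with a singular boundary weight appears in [11, 15], and distance weights for the divergence equation are studied in [16]. The cutoff argument of Lemma 2.4 goes back to Gaffney [18], and weights on residuals are used in [13, 22]. The new ingredient is Theorem 3.2, which characterizes a regular decomposition by an $H^1$-elliptic first-order system on the domain itself.

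### 1.3. Structure of the paper

Section 2 introduces the weights, the spaces, and the equation. Section 3 constructs the gauge, and Section 4 proves $H^1$-ellipticity. The nodal LSFEM is studied in Section 5, and its convergence rates in Section 6. Section 7 treats the Stokes and Maxwell equations. Section 8 contains concluding remarks.

## 2. Preliminaries

### 2.1. Notations, weights, and function spaces

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain, and let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. All functions are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_s$ for the norm of $H^s(\Omega)$. The notation $B\approx D$ means $C^{-1}D\le B\le CD$.

We fix two weights $\rho$ and $\omega$ on $\overline\Omega$, each with Lipschitz constant at most one, such that

$$
c_0\delta\le\rho\le\delta,\qquad \rho\le\omega \tag{2.1}
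$$

for some $c_0>0$. One may take $\rho=\delta$ everywhere except in Section 6.

**Assumption 2.1.** One of the following holds.

- **(D)** $\omega=\rho$, and Hardy's inequality holds:
$$
\|v/\rho\|\le C_H\|\nabla v\|\qquad\forall v\in H^1_0(\Omega).\tag{2.2}
$$
- **(L)** $\Omega$ is a Lipschitz domain, that is, locally the region above a Lipschitz graph.

Inequality (2.2) also holds in case (L); see [17]. On every simply connected planar domain, it holds with $C_H=4/c_0$ [1].

We use differential forms to treat divergence and curl together. Let $d$ be the exterior derivative and $d^*$ its formal adjoint. Sobolev spaces and $\nabla$ are understood componentwise, and forms of degree $-1$ are zero. For $n=3$, the operator $d$ acts on forms of degrees $0,1,2$ as $\nabla$, $\nabla\times$, $\nabla\cdot$. The operator $d^*$ acts on degrees $1,2$ as $-\nabla\cdot$, $\nabla\times$.

For a locally Lipschitz function $w$,

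$$
d(wU)=w\,dU+dw\wedge U,\qquad d^*(wU)=w\,d^*U-\iota_{\nabla w}U,\tag{2.3}
$$

where $\iota$ denotes contraction. The last term in each identity is bounded by $|\nabla w||U|$.

Let $\Sigma^\ell_\omega$ be the completion of the smooth, compactly supported $\ell$-forms in the norm

$$
\|\tau\|_\omega^2:=\|\tau\|^2+\|\omega\,d\tau\|^2 .
$$

Let $\mathcal C^\ell$ be the space of $\ell$-forms $\tau\in L^2$ with compact support in $\Omega$ and $d\tau\in L^2$. Mollification shows that $\mathcal C^\ell\subset\Sigma^\ell_\omega$.

For $w\in\{\rho,\omega\}$, the cutoff $\chi^w_\epsilon=\min\{1,\max\{0,w/\epsilon-1\}\}$ tends to one in $\Omega$ as $\epsilon\to0$, and

$$
w|\nabla\chi^w_\epsilon|\le2\cdot\mathbf 1_{\{w<2\epsilon\}}\quad\text{a.e.}\tag{2.4}
$$

Since $\chi^\rho_\epsilon$ has compact support, (2.3) and (2.4) give

$$
\Sigma^\ell_\rho=\{\tau\in L^2:\ \rho\,d\tau\in L^2\}.\tag{2.5}
$$

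Thus $\omega=\rho$ imposes no boundary condition. A constant $\omega$ gives the spaces $H_0(\mathrm{div})$ and $H_0(\mathrm{curl})$.

We identify fluxes with $(n-1)$-forms, so that $d$ is the divergence. We write $\operatorname{Curl}$ for $d$ acting on $(n-2)$-forms.

### 2.2. General second-order elliptic equations

Let $\Gamma_D\subset\partial\Omega$ be closed, and let $\Gamma_N=\partial\Omega\setminus\Gamma_D$. With $Xv=b\cdot\nabla v+cv$, we consider

$$
-\nabla\cdot(A\nabla u)+Xu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad A\nabla u\cdot\nu=0\ \text{ on }\Gamma_N.\tag{2.6}
$$

Let $H^1_D(\Omega)$ be the closure in $H^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\mathbb R^n\setminus\Gamma_D)$. We allow three settings.

| Boundary condition | Geometry | Weight $\omega$ |
|---|---|---|
| Dirichlet | $\Omega$ satisfies (2.2) | $\rho$ |
| Mixed | $\Omega$ is Lipschitz and $\Gamma_D$ is an $(n-1)$-set | $\operatorname{dist}(\cdot,\Gamma_D)$ |
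| Neumann | $\Omega$ is Lipschitz | $\operatorname{diam}\Omega$ |

Here an $(n-1)$-set satisfies $\mathcal H^{n-1}(\Gamma_D\cap B(x,r))\approx r^{n-1}$ for $x\in\Gamma_D$ and $0<r\le1$. A nonempty union of closed faces of a polyhedron is an example. In all three settings, Assumption 2.1 holds and

$$
\|v/\omega\|\le C\|v\|_1\qquad\forall v\in H^1_D(\Omega).\tag{2.7}
$$

In the mixed setting, (2.7) is [17, Theorem 3.2 and Remark 3.3].

**Assumption 2.2.** The coefficients $A$, $b$, and $c$ belong to $L^\infty(\Omega)$. The form $a(u,v)=(A\nabla u,\nabla v)+(Xu,v)$ induces an isomorphism of $H^1_D(\Omega)$ onto its dual.

If $A$ is uniformly positive definite, the Fredholm alternative reduces the isomorphism property to uniqueness for the homogeneous equation. This is the minimal assumption of [23].

We assume $\omega f\in L^2(\Omega)$. By (2.7), problem (2.6) then has a unique weak solution $u$. Density and (2.7) also give

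$$
(\tau,\nabla v)+(\nabla\cdot\tau,v)=0\qquad\forall\tau\in\Sigma^{n-1}_\omega,\ v\in H^1_D(\Omega).\tag{2.8}
$$

**Lemma 2.3.** *The flux $\sigma=-A\nabla u$ belongs to $\Sigma^{n-1}_\omega$, and $\nabla\cdot\sigma+Xu=f$.*

*Proof.* Let $g=f-Xu$. Then $\omega g\in L^2$ and $(\sigma,\nabla v)=-(g,v)$ for all $v\in H^1_D(\Omega)$. In particular, $\nabla\cdot\sigma=g$. By (2.4), $\sigma_\epsilon=\chi_\epsilon^\omega\sigma$ converges to $\sigma$ in $\|\cdot\|_\omega$.

In the Dirichlet setting, $\sigma_\epsilon\in\mathcal C^{n-1}$. In the other settings, we take $v=\chi^\omega_\epsilon w$ with $w\in C_c^\infty(\mathbb R^n)$ and obtain $(\sigma_\epsilon,\nabla w)=-(\nabla\cdot\sigma_\epsilon,w)$. Hence $\sigma_\epsilon\in H(\mathrm{div};\Omega)$ has zero normal trace. On a Lipschitz domain, such a field is a limit in $H(\mathrm{div})$ of smooth, compactly supported fields [19, Chapter I]. In each setting, therefore, $\sigma_\epsilon\in\Sigma_\omega^{n-1}$. ∎

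### 2.3. A weighted Gaffney inequality

The following inequality needs no assumption on $\partial\Omega$.

**Lemma 2.4.** *Let $w>0$ be locally Lipschitz in $\Omega$, with $\rho|\nabla w|\le2w$. Suppose that $wU/\rho$, $w\,dU$, and $w\,d^*U$ belong to $L^2$. Then $wU\in H^1_0$, and, with an absolute constant,*

$$
\|\nabla(wU)\|+\|w\nabla U\|\le C\big(\|w\,dU\|+\|w\,d^*U\|+\|wU/\rho\|\big).
$$

*Proof.* Let $V=wU$. By (2.3), the norms of $V/\rho$, $dV$, and $d^*V$ are bounded by the right-hand side. The form $V_\epsilon=\chi_\epsilon^\rho V$ has compact support. Plancherel's theorem and the identity $|\xi\wedge W|^2+|\iota_\xi W|^2=|\xi|^2|W|^2$ show that $V_\epsilon\in H^1_0$ and

$$
\|\nabla V_\epsilon\|^2=\|dV_\epsilon\|^2+\|d^*V_\epsilon\|^2.
$$

The same identity holds for $V_\epsilon-V_{\epsilon'}$. By (2.4), $dV_\epsilon\to dV$ and $d^*V_\epsilon\to d^*V$ in $L^2$. Hence $V_\epsilon\to V$ in $H^1_0$, and the identity holds for $V$. Finally, $|w\nabla U|\le|\nabla V|+2|V|/\rho$. ∎

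## 3. Regular Decompositions with a Local Gauge

Throughout this section, Assumption 2.1 holds.

### 3.1. A splitting in weighted $L^2$ spaces

We first construct a decomposition that decays toward the boundary. It need not have any additional smoothness.

**Lemma 3.1.** *Let $j\in\{0,1\}$ and $0\le\ell\le n-1$. Every $\tau\in\mathcal C^\ell$ can be written as $\tau=Y+d\Psi$, with $Y\in\mathcal C^\ell$ and $\Psi\in\mathcal C^{\ell-1}$, so that*

$$
\|\omega\rho^{-1-j}Y\|+\|\rho^{-1-j}\Psi\|\le C\big(\|\rho^{-j}\tau\|+\|\omega\rho^{-j}d\tau\|\big).\tag{3.1}
$$

*Proof.* In case (D), take $Y=\tau$ and $\Psi=0$.

In case (L), we use a fixed, finite, smooth partition of unity on $\overline\Omega$. Since $\omega$ is bounded, multiplying $\tau$ by a member of the partition increases the right-hand side of (3.1) by at most a constant factor. For the interior member, $\rho$ is bounded below on the support, and we again take $Y=\tau$ and $\Psi=0$.

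After a rotation, we may therefore assume that $\tau$ has compact support in

$$
Q=\{x=(x',x_n):\ x'\in B',\ 0<t(x)<R\}\subset\Omega,\qquad t(x)=x_n-\gamma(x').
$$

Here $B'$ is a ball, $\gamma$ is Lipschitz, and $t\approx\rho$ on $Q$. Extend $\tau$ by zero and define

$$
K\tau(x)=\int_0^\infty\iota_{e_n}\tau(x-se_n)\,ds .
$$

Since $d\iota_{e_n}+\iota_{e_n}d=\partial_n$, we have $\tau=dK\tau+Kd\tau$. This is immediate for smooth forms and follows in general by mollification.

Choose $0<\kappa\le1/4$ with $2\kappa\max\omega<R$, and define on $Q$

$$
\chi=\min\{1,\max\{0,\,2-t/(\kappa\omega)\}\}.
$$

This function has three properties.

- $|\nabla\chi|\le C/\omega$.
- $\omega\le t/\kappa$ wherever $\chi\ne1$.
- If $\chi(x)\ne0$, then $t(x)\le\omega(x)/2$. Hence $\omega(x)\le2\omega(x-se_n)$ for $0<s<t(x)$.

Set

$$
\Psi=\chi K\tau,\qquad Y=\tau-d\Psi=(1-\chi)\tau+\chi Kd\tau-d\chi\wedge K\tau .
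$$

Both forms have compact support in $Q$, and $dY=d\tau$. Thus $Y\in\mathcal C^\ell$ and $\Psi\in\mathcal C^{\ell-1}$. With $Ig(x)=\int_0^{t(x)}g(x-se_n)\,ds$, the three properties give

$$
|\Psi|+\omega|Y|\le C\big(t|\tau|+I|\tau|+I|\omega\,d\tau|\big).
$$

For $g\ge0$, we have $t^{-j}Ig\le I(t^{-j}g)$. The one-dimensional Hardy inequality on vertical lines therefore gives

$$
\|t^{-1-j}Ig\|_{L^2(Q)}\le2\|t^{-j}g\|_{L^2(Q)}.
$$

This proves (3.1). ∎

### 3.2. The gauge equations

For $1\le\ell\le n-1$, let $Z^\ell_\omega$ be the space of pairs of an $\ell$-form $Y$ and an $(\ell-1)$-form $\Psi$ such that $\omega Y\in H_0^1$ and $\Psi\in H^1_0$. Its norm is

$$
\|(Y,\Psi)\|_Z^2:=\|\nabla(\omega Y)\|^2+\|\nabla\Psi\|^2 .
$$

Compactly supported pairs are dense in $Z^\ell_\omega$, and by mollification so are smooth, compactly supported pairs. Let $\alpha=\omega/\rho\ge1$. By (2.2) and $|\nabla\omega|\le1$,

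$$
\|\alpha Y\|+\|\Psi/\rho\|\le C\|(Y,\Psi)\|_Z,\qquad
\|(Y,\Psi)\|_Z\approx\|Y\|+\|\omega\nabla Y\|+\|\nabla\Psi\|.\tag{3.2}
$$

Among all decompositions $\tau=Y+d\Psi$, we select the one that minimizes $\|\alpha Y\|^2+5\|\Psi/\rho\|^2$. Its Euler–Lagrange equation, together with $d^*$ of that equation, leads to the gauge operator $G=(G_1,G_2)$:

$$
G_1(Y,\Psi)=\frac{\omega}{\alpha^{2}}\Big(d^*(\alpha^2Y)-5\rho^{-2}\Psi\Big),\qquad
G_2(Y,\Psi)=\rho^2d^*(\rho^{-2}\Psi).\tag{3.3}
$$

The number $5$ can be replaced by any positive constant, except in Section 6, where we use that it exceeds $4$. Since $|\nabla\alpha|\le2\alpha/\rho$, the product rule gives

$$
|G_1-\omega\,d^*Y|\le4\alpha|Y|+5|\Psi|/\rho,\qquad |G_2-d^*\Psi|\le2|\Psi|/\rho.\tag{3.4}
$$

**Theorem 3.2.** *Suppose that Assumption 2.1 holds.*

1. *For every $(Y,\Psi)\in Z^\ell_\omega$, we have $Y+d\Psi\in\Sigma^\ell_\omega$ and*
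$$
\|Y+d\Psi\|_\omega^2+\|G(Y,\Psi)\|^2\approx\|(Y,\Psi)\|_Z^2.\tag{3.5}
$$
2. *For every $\tau\in\Sigma^\ell_\omega$, there is exactly one pair $\Lambda\tau=(Y,\Psi)\in Z_\omega^\ell$ with $Y+d\Psi=\tau$ and $G(Y,\Psi)=0$. The map $\Lambda$ is linear, and $\|\Lambda\tau\|_Z\approx\|\tau\|_\omega$.*

*In case (D), the constants depend only on $n$ and $C_H$.*

*Proof.* (1) The upper bound for the left-hand side of (3.5) follows from (3.2), (3.4), and $d(Y+d\Psi)=dY$. By density, $Y+d\Psi\in\Sigma_\omega^\ell$, and it suffices to prove the lower bound for smooth, compactly supported pairs. Let

$$
\tau=Y+d\Psi,\qquad D=\|\tau\|_\omega+\|G(Y,\Psi)\|,\qquad N^2=\|\alpha Y\|^2+5\|\Psi/\rho\|^2 .
$$

We have $dY=d\tau$ and $d\Psi=\tau-Y$. Apply Lemma 2.4 to $Y$ with $w=\omega$, and to $\Psi$ with $w=1$. Together with (3.4), this gives

$$
\|(Y,\Psi)\|_Z\le C(D+N).\tag{3.6}
$$

It remains to show that $N\le CD$.

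Lemma 3.1 with $j=0$ gives $\tau=Y_0+d\Psi_0$, where

$$
\|\alpha Y_0\|+\|\Psi_0/\rho\|\le CD .
$$

The form $\varphi=\Psi-\Psi_0\in\mathcal C^{\ell-1}$ satisfies $d\varphi=Y_0-Y$. Hence $\|\varphi/\rho\|+\|\alpha\,d\varphi\|\le C(D+N)$. Lemma 3.1 with $j=1$ now gives $\varphi=\varphi_1+d\theta$, where

$$
\|\omega\rho^{-2}\varphi_1\|+\|\rho^{-2}\theta\|\le C(D+N).
$$

Thus $Y=Y_0-d\varphi_1$ and $\Psi=\Psi_0+\varphi_1+d\theta$. All these forms have compact support, so we may integrate by parts:

$$
\begin{aligned}
N^2&=(\alpha^2Y,\,Y_0-d\varphi_1)+5(\rho^{-2}\Psi,\,\Psi_0+\varphi_1+d\theta)\\
&=(\alpha Y,\alpha Y_0)+5(\Psi/\rho,\Psi_0/\rho)-(G_1,\,\omega\rho^{-2}\varphi_1)+5(G_2,\,\rho^{-2}\theta)\\
&\le CD(D+N).
\end{aligned}
$$

It follows that $N\le CD$, and (3.6) gives the lower bound.

(2) First let $\tau$ be smooth and compactly supported. Let $W$ be the completion of the smooth, compactly supported $(\ell-1)$-forms in the norm $(\|\alpha\,d\varphi\|^2+5\|\varphi/\rho\|^2)^{1/2}$. By the Riesz representation theorem, there is $\Psi\in W$ such that

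$$
(\alpha\,d\Psi,\alpha\,d\varphi)+5(\Psi/\rho,\varphi/\rho)=(\alpha\tau,\alpha\,d\varphi)\qquad\forall\varphi\in W .
$$

Let $Y=\tau-d\Psi$. Then $\alpha Y$, $\Psi/\rho$, $d\Psi$, and $\omega\,dY=\omega\,d\tau$ belong to $L^2$. The variational equation says that $d^*(\alpha^2Y)=5\rho^{-2}\Psi$ in the sense of distributions. Applying $d^*$ gives $d^*(\rho^{-2}\Psi)=0$. Hence $G(Y,\Psi)=0$.

By (2.3) and (3.4), $\omega\,d^*Y$ and $d^*\Psi$ belong to $L^2$. Lemma 2.4 then shows that $(Y,\Psi)\in Z^\ell_\omega$. Part (1) gives uniqueness, hence linearity, and the norm equivalence. The map $\Lambda$ extends to all of $\Sigma^\ell_\omega$ by continuity. ∎

**Corollary 3.3.** *Let $V$ and $L$ be Hilbert spaces. Let $R:V\times\Sigma^\ell_\omega\to L$ be linear, with $\|R(v,\tau)\|_L^2\approx\|v\|_V^2+\|\tau\|_\omega^2$. Then*

$$
\|R(v,Y+d\Psi)\|_L^2+\|G(Y,\Psi)\|^2\approx\|v\|_V^2+\|(Y,\Psi)\|_Z^2\qquad\text{on }V\times Z^\ell_\omega .
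$$

*If $R(u,\sigma)=F$, then $(u,\Lambda\sigma)$ is the only solution of $R(v,Y+d\Psi)=F$ and $G(Y,\Psi)=0$.*

*Proof.* Insert $\tau=Y+d\Psi$ and apply Theorem 3.2. ∎

The corollary can be applied repeatedly when several unknowns lie in spaces $\Sigma^\ell_\omega$, with different degrees and weights.

## 4. An $H^1$-Elliptic Three-Field Div-Curl Least-Squares Method

We first treat a weighted div functional, using the short argument of Zhang [27].

**Lemma 4.1.** *In each setting of Section 2.2, and under Assumption 2.2,*

$$
\|A\nabla v+\tau\|^2+\|\omega(\nabla\cdot\tau+Xv)\|^2\approx\|v\|_1^2+\|\tau\|_\omega^2
\qquad\forall(v,\tau)\in H^1_D(\Omega)\times\Sigma^{n-1}_\omega .
$$

*Proof.* Denote the left-hand side by $D^2$. Its upper bound is the triangle inequality. By (2.8) and (2.7), for $w\in H^1_D(\Omega)$,

$$
a(v,w)=(A\nabla v+\tau,\nabla w)+(\omega(\nabla\cdot\tau+Xv),\,w/\omega)\le CD\|w\|_1 .
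$$

Assumption 2.2 gives $\|v\|_1\le CD$. The triangle inequality then bounds $\|\tau\|$ and $\|\omega\nabla\cdot\tau\|$ by $CD$. ∎

Let $\mathbb V=H^1_D(\Omega)\times Z^{n-1}_\omega$, with the product $H^1$ norm

$$
|||(v,Y,\Psi)|||^2:=\|v\|_1^2+\|\nabla(\omega Y)\|^2+\|\nabla\Psi\|^2 .
$$

On $\mathbb V$, define the three-field div-curl functional

$$
\mathcal J(v,Y,\Psi;f):=\|A\nabla v+Y+\operatorname{Curl}\Psi\|^2+\|\omega(\nabla\cdot Y+Xv-f)\|^2+\|G(Y,\Psi)\|^2.\tag{4.1}
$$

For $n=3$ and $\omega=\rho$, this is (1.1). For $n=2$, the unknown $\Psi$ is a scalar and $G_2=0$.

**Theorem 4.2.** *In each setting of Section 2.2, and under Assumption 2.2,*

$$
\mathcal J(v,Y,\Psi;0)\approx|||(v,Y,\Psi)|||^2\qquad\forall(v,Y,\Psi)\in\mathbb V.\tag{4.2}
$$

*For every $f$ with $\omega f\in L^2$, the unique minimizer of $\mathcal J(\cdot;f)$ in $\mathbb V$ is $U=(u,\Lambda\sigma)$, where $u$ solves (2.6) and $\sigma=-A\nabla u$. Moreover, $\mathcal J(U;f)=0$.*

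*Proof.* Let $R(v,\tau)=(A\nabla v+\tau,\ \omega(\nabla\cdot\tau+Xv))$. Lemma 4.1 verifies the hypothesis of Corollary 3.3. Lemma 2.3 shows that $\sigma\in\Sigma^{n-1}_\omega$ and $R(u,\sigma)=(0,\omega f)$. The corollary gives both statements. ∎

**Remark 4.3.** In the Dirichlet setting, the constants in (4.2) depend only on $n$, $C_H$, the $L^\infty$ norms of $A$, $\rho b$, and $\rho c$, and the stability constant in Assumption 2.2. Thus the theorem covers, for example, simply connected planar domains with slits or fractal boundaries.

The proof uses neither symmetry nor positivity of $A$. It applies to every well-posed problem with sign-changing coefficients. Decomposing each row of the flux extends it to well-posed second-order systems in divergence form.

## 5. Three-Field Div-Curl LSFEM with Nodal Approximation

Let $\Omega$ be a Lipschitz polyhedron, and let $\mathcal T$ be a conforming, shape-regular simplicial mesh such that $\Gamma_D$ is a union of boundary faces. Let $h_K$ be the diameter of $K\in\mathcal T$.

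Let $S_h$ be the space of continuous piecewise linear functions. Denote by $S_{h,D}$, $S_{h,N}$, and $S_{h,0}$ its subspaces of functions vanishing on $\Gamma_D$, $\Gamma_N$, and $\partial\Omega$, respectively. Define

$$
\mathbb V_h=S_{h,D}\times(S_{h,N})^n\times(S_{h,0})^{n(n-1)/2}.
$$

Since $\omega=0$ on $\Gamma_D$, we have $\mathbb V_h\subset\mathbb V$. The nodal LSFEM finds the minimizer $U_h=(u_h,Y_h,\Psi_h)$ of $\mathcal J(\cdot;f)$ in $\mathbb V_h$. The numerical flux is $\sigma_h=Y_h+\operatorname{Curl}\Psi_h$.

### 5.1. Quasi-optimality and a posteriori error estimates

**Theorem 5.1.** *Under the assumptions of Theorem 4.2, the minimizer $U_h$ exists and is unique on every mesh. With constants independent of the mesh,*

$$
\|u-u_h\|_1+\|\sigma-\sigma_h\|_\omega\le C\,|||U-U_h|||\le C\inf_{V_h\in\mathbb V_h}|||U-V_h|||,
$$

$$
|||U-U_h|||^2\approx\mathcal J(U_h;f).
$$

*These statements hold with any closed subspace of $\mathbb V$ in place of $\mathbb V_h$. For the spaces $\mathbb V_h$, the error tends to zero as $\max_Kh_K\to0$.*

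*Proof.* All residuals vanish at $U$. Hence, for every $V\in\mathbb V$,

$$
\mathcal J(V;f)=\mathcal J(V-U;0)\approx|||U-V|||^2.
$$

Thus $U_h$ is the orthogonal projection of $U$ in an equivalent inner product. The bound for the flux follows from (3.5).

Consider the smooth triples whose first component vanishes near $\Gamma_D$ and whose other components have compact support. They are dense in $\mathbb V$. Their nodal interpolants lie in $\mathbb V_h$ and converge in $\mathbb V$ by (3.2). This proves convergence. ∎

**Remark 5.2.** The potential can also be approximated by Crouzeix–Raviart elements, as in [23]. Replace $\nabla v$ by the broken gradient, and add $j(v)^2=\sum_Fh_F^{-1}\|[\![v]\!]\|_{L^2(F)}^2$ to $\mathcal J$, summing over interior and Dirichlet faces. Let $v$ lie in the sum of $H_D^1(\Omega)$ and the Crouzeix–Raviart space. The enriching operator [7] gives $\tilde v\in H^1_D(\Omega)$ with

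$$
\|v-\tilde v\|+\|\nabla_h(v-\tilde v)\|\le Cj(v)\le C\|\nabla_hv\|.
$$

Applying (4.2) to $(\tilde v,Y,\Psi)$ proves the norm equivalence on this sum space.

### 5.2. Spectral equivalence with scalar Laplacians

Let $I_h$ be the nodal interpolation operator, and let $h_z$ be the largest diameter of an element containing the node $z$.

**Theorem 5.3.** *For all $y\in S_{h,N}$,*

$$
\|\nabla(\omega y)\|^2\approx\|\nabla I_h(\omega y)\|^2+\sum_{z\in\partial\Omega}h_z^n\,y(z)^2,\tag{5.1}
$$

*where the sum runs over the boundary nodes. The constants depend on the mesh only through its shape regularity.*

*Proof.* Let $q=I_h(\omega y)\in S_{h,0}$. For a fixed $x\in K$, the function $q-\omega(x)y$ is affine on $K$. Its nodal values are bounded by $h_K\max_K|y|$. Inverse estimates therefore give

$$
\|\nabla q-\omega\nabla y\|\le C\|y\|.
$$

We also have $\|y\|^2\approx\sum_zh_z^ny(z)^2$, with the sum over all nodes. By (3.2), it remains to bound the contribution of the interior nodes by $C\|\nabla q\|^2$.

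For an interior node $z$, shape regularity gives $h_z\le C\delta(z)\le C\omega(z)$. Hence $\rho\le\omega\le C\omega(z)$ on any element $K$ containing $z$, and

$$
h_z^n\,y(z)^2=h_z^n\,q(z)^2/\omega(z)^2\le C\|q/\rho\|_{L^2(K)}^2 .
$$

Summation and (2.2) complete the proof. ∎

Use $\omega(z)Y_h(z)$ as the unknown at each interior node. By (4.2) and (5.1), the least-squares matrix is then spectrally equivalent to a block-diagonal matrix. Its blocks are the matrix of the $H^1$ inner product on $S_{h,D}$, copies of the Dirichlet Laplacian on $S_{h,0}$, and a diagonal matrix. Any uniform preconditioner for these scalar problems is therefore a uniform preconditioner for the LSFEM.

## 6. A Priori Estimates of the Nodal LSFEM for the Dirichlet Problem

In this section, $\Gamma_D=\partial\Omega$ and $\omega=\rho$. We also assume that

$$
\rho\in W^{2,\infty}_{\rm loc}(\Omega),\qquad\rho|\nabla^2\rho|\le C.\tag{6.1}
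$$

A multiple of the regularized distance [26, Chapter VI] has these properties on any domain. If $\partial\Omega$ is a finite union of closed convex faces $F$, an explicit choice is

$$
\rho(x)=\Big(\sum_F\operatorname{dist}(x,F)^{-2}\Big)^{-1/2}.
$$

### 6.1. Regularity of the decomposition

The next theorem holds on every domain satisfying (2.2), including domains with reentrant corners. The weight $m$ will later represent the local mesh size.

**Theorem 6.1.** *Let $m$ be positive and Lipschitz on $\overline\Omega$, with $\rho|\nabla m|\le m$. Let $\tau\in H^1$ be an $\ell$-form with $\rho\nabla d\tau\in L^2$, and let $(Y,\Psi)=\Lambda\tau$. Then, with $C$ independent of $m$,*

$$
\|m\nabla Y\|+\|m\rho\nabla^2Y\|+\|m\nabla^2\Psi\|\le CM,\qquad M:=\|m\nabla\tau\|+\|m\rho\nabla d\tau\|.
$$

*Proof.* By (2.5), $\tau\in\Sigma^\ell_\rho$. Since $\alpha=1$, the defining equations are

$$
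d\Psi=\tau-Y,\qquad dY=d\tau,\qquad d^*Y=5\rho^{-2}\Psi,\qquad d^*\Psi=-2\rho^{-1}\iota_{\nabla\rho}\Psi.\tag{6.2}
$$

The first and third equations, density, and (2.2) imply

$$
(d\Psi,d\varphi)+5(\Psi/\rho,\varphi/\rho)=(d^*\tau,\varphi)\qquad\forall\varphi\in H^1_0 .
$$

For $\epsilon>0$, let $w=m/(\rho+\epsilon)$. This function is bounded and Lipschitz, with $|\nabla w|\le2w/\rho$ and $\rho w\le m$. Take $\varphi=w^2\Psi$ and use the identity

$$
(d\Psi,d(w^2\Psi))=\|d(w\Psi)\|^2-\|dw\wedge\Psi\|^2 .
$$

We obtain

$$
\|d(w\Psi)\|^2+(5-4)\|w\Psi/\rho\|^2\le\|m\,d^*\tau\|\,\|w\Psi/\rho\|.
$$

Hence $\|w\Psi/\rho\|+\|w\,d\Psi\|\le CM$. Letting $\epsilon\to0$ gives

$$
\|m\rho^{-2}\Psi\|+\|m\rho^{-1}d\Psi\|\le CM.\tag{6.3}
$$

We now apply Lemma 2.4 four times. Each application uses (6.2), (6.3), and the preceding steps.

1. Take $U=\Psi$ and $w=m/\rho$. This gives $\|m\rho^{-1}\nabla\Psi\|\le CM$.
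2. Take $U=d\Psi$ and $w=m$. Here $dU=0$ and $d^*U=d^*\tau-5\rho^{-2}\Psi$. Thus $\|m\nabla d\Psi\|\le CM$. Since $Y=\tau-d\Psi$, also $\|m\nabla Y\|\le CM$.
3. Take $U=\partial_i\Psi$ and $w=m$. Here $dU=\partial_id\Psi$, and (6.1) gives $|d^*U|\le C(\rho^{-1}|\nabla\Psi|+\rho^{-2}|\Psi|)$. Thus $\|m\nabla^2\Psi\|\le CM$.
4. Take $U=\partial_iY$ and $w=m\rho$. Here $dU=\partial_id\tau$ and $|d^*U|\le C(\rho^{-2}|\nabla\Psi|+\rho^{-3}|\Psi|)$. Thus $\|m\rho\nabla^2Y\|\le CM$. ∎

### 6.2. Convergence rates

We return to the setting of Section 5. The following estimate involves only the physical unknowns $u$ and $\sigma$.

**Theorem 6.2.** *Let $m$ be as in Theorem 6.1, and suppose that $h_K\le m$ on every $K\in\mathcal T$. For every $\tau\in H^1(\Omega)^n$ with $\rho\nabla(\nabla\cdot\tau)\in L^2$,*

$$
|||U-U_h|||\le C\Big(\inf_{v_h\in S_{h,0}}\|u-v_h\|_1+\|\sigma-\tau\|_\rho+\|m\nabla\tau\|+\|m\rho\nabla(\nabla\cdot\tau)\|\Big).
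$$

*Proof.* Let $(Y,\Psi)=\Lambda\tau$. Theorem 3.2 gives $\|\Lambda\sigma-\Lambda\tau\|_Z\le C\|\sigma-\tau\|_\rho$. Theorem 6.1 gives $Y\in H^1$ and $\Psi\in H^2\cap H^1_0$.

Let $\Pi$ be the Scott–Zhang operator [25], chosen to preserve zero boundary values. Let $\Delta_K$ be the union of the elements meeting $K$. Writing a subscript for the domain of an $L^2$ norm, we have

$$
\|\nabla(\Psi-\Pi\Psi)\|_K\le Ch_K\|\nabla^2\Psi\|_{\Delta_K},\qquad\|Y-\Pi Y\|_K\le Ch_K\|\nabla Y\|_{\Delta_K}.
$$

If $\min_{\Delta_K}\rho\le h_K$, then $\rho\le Ch_K$ on $K$, and we use the $H^1$ stability of $\Pi$. Otherwise $\max_K\rho\le C\min_{\Delta_K}\rho$, and we use its approximation property for $H^2$ functions. In both cases,

$$
\|\rho\nabla(Y-\Pi Y)\|_K\le Ch_K\big(\|\nabla Y\|_{\Delta_K}+\|\rho\nabla^2Y\|_{\Delta_K}\big).
$$

By shape regularity, $h_K\le Cm$ on $\Delta_K$. Summing the squares and using (3.2) and Theorem 6.1, we obtain $\|(Y-\Pi Y,\Psi-\Pi\Psi)\|_Z\le CM$. Theorem 5.1 completes the proof. ∎

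**Corollary 6.3.** *Let $h=\max_Kh_K$ and $0<s\le1$. If $u\in H^{1+s}$, $\sigma\in H^s$, and $\nabla\cdot\sigma\in H^s$, then*

$$
|||U-U_h|||\le Ch^s\big(\|u\|_{1+s}+\|\sigma\|_s+\|\nabla\cdot\sigma\|_s\big).
$$

*Proof.* Extend $\sigma$ and $g=\nabla\cdot\sigma$ separately to $\tilde\sigma,\tilde g\in H^s(\mathbb R^n)$. Let $\eta_h$ be a standard mollifier supported in the ball of radius $h$. For $v\in H^s(\mathbb R^n)$,

$$
\|v-\eta_h*v\|+h\|\nabla(\eta_h*v)\|+h^2\|\nabla^2(\eta_h*v)\|\le Ch^s\|v\|_{H^s(\mathbb R^n)}.\tag{6.4}
$$

Apply Theorem 6.2 with $m=h$ and $\tau=\eta_h*\tilde\sigma$. The term containing $u$ is standard, and (6.4) bounds $\|\sigma-\tau\|+h\|\nabla\tau\|$. It remains to estimate

$$
\|\rho(g-\nabla\cdot\tau)\|+h\|\rho\nabla(\nabla\cdot\tau)\|.
$$

On $\{\delta>h\}$, we have $\nabla\cdot\tau=\eta_h*\tilde g$, so (6.4) applies to $\tilde g$. On $\{\delta\le h\}$, we have $\rho\le h$. The contribution of this set is at most $C(h\|g\|+h\|\nabla\tau\|+h^2\|\nabla^2\tau\|)$, and (6.4) applies to $\tilde\sigma$. ∎

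For corner singularities, the usual graded meshes restore first-order convergence.

**Corollary 6.4.** *Let $\Omega$ be a Lipschitz polygon, let $r$ be the distance to its set of corners, and let $0<\beta<1$. Suppose that*

$$
r^\beta\nabla^2u,\quad r^{\beta-1}\sigma,\quad r^\beta\nabla\sigma,\quad r^{\beta+1}\nabla(\nabla\cdot\sigma)\ \in L^2(\Omega).
$$

*For a small parameter $h>0$, let $\epsilon=h^{1/(1-\beta)}$. If $h_K\le h(r+\epsilon)^\beta$ on every $K$, then $|||U-U_h|||\le Ch$.*

*Proof.* Take $m=h(r+\epsilon)^\beta$. Since $\rho\le r$, we have $\rho|\nabla m|\le m$. Let $\tau=\chi\sigma$, where $\chi$ is smooth, vanishes for $r<\epsilon$, equals one for $r>2\epsilon$, and satisfies $|\nabla^j\chi|\le Cr^{-j}$ for $j\le2$. Then

$$
\|\sigma-\tau\|_\rho\le C\big\||\sigma|+r|\nabla\sigma|\big\|_{L^2(\{r<2\epsilon\})}\le C\epsilon^{1-\beta}=Ch .
$$

On the support of $\tau$, we have $m\le2hr^\beta$. Hence

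$$
m|\nabla\tau|+m\rho|\nabla(\nabla\cdot\tau)|\le Chr^\beta\big(r^{-1}|\sigma|+|\nabla\sigma|+r|\nabla(\nabla\cdot\sigma)|\big).
$$

The bound $\inf_{v_h}\|u-v_h\|_1\le Ch$ on such meshes is classical [2]. Theorem 6.2 gives the result. ∎

Such meshes exist with $N=O(h^{-2})$ elements, so the rate is $N^{-1/2}$. The exponent $\beta$ enters only the mesh. The functional contains no information about the singular exponents.

## 7. $H^1$-Elliptic Least-Squares Methods for the Stokes and Maxwell Equations

In this section, $\Omega$ is a Lipschitz domain. For each problem, we prove a norm equivalence in the spaces $\Sigma^\ell_\omega$ and then apply Corollary 3.3.

### 7.1. The Stokes equations

Consider $-\Delta u+\nabla p=f$ and $\nabla\cdot u=0$, with $u\in H^1_0(\Omega)^n$, $\int_\Omega p=0$, and $\rho f\in L^2$. Let $\operatorname{dev}\tau=\tau-n^{-1}(\operatorname{tr}\tau)I$. For $v\in H^1_0(\Omega)^n$ and a tensor $\tau$ with rows $\tau_i\in\Sigma_\rho^{n-1}$, define

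$$
\mathcal F_S(v,\tau;f)=\|\nabla v+\operatorname{dev}\tau\|^2+\|\rho(\nabla\cdot\tau-f)\|^2+\Big(\int_\Omega\operatorname{tr}\tau\Big)^2 .
$$

The last term only fixes the mean pressure. Let $\mathcal J_S$ be obtained by substituting $\tau_i=Y_i+\operatorname{Curl}\Psi_i$, with $(Y_i,\Psi_i)\in Z_\rho^{n-1}$, and adding $\sum_i\|G(Y_i,\Psi_i)\|^2$.

**Theorem 7.1.** *For $f=0$, we have $\mathcal J_S\approx\|v\|_1^2+\sum_i\|(Y_i,\Psi_i)\|_Z^2$. For general $f$, the unique zero of $\mathcal J_S$ consists of $u$ and the pairs $\Lambda\sigma_i$, where $\sigma=pI-\nabla u$.*

*Proof.* By (2.5), $\sigma_i\in\Sigma_\rho^{n-1}$, and $\mathcal F_S(u,\sigma;f)=0$. Given $(v,\tau)$, let $q=\operatorname{tr}\tau/n$ and $S=\nabla v+\operatorname{dev}\tau$. Then $\nabla\cdot v=\operatorname{tr}S$, and (2.8) gives

$$
(\nabla v,\nabla w)-(q,\nabla\cdot w)=(S,\nabla w)+(\rho\nabla\cdot\tau,\,w/\rho)\qquad\forall w\in H^1_0(\Omega)^n .
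$$

The Stokes problem is well posed in $H^1_0\times L^2/\mathbb R$ [19]. Together with (2.2), this gives $\|v\|_1^2+\|q\|^2\le C\mathcal F_S(v,\tau;0)$. Since $\tau=S-\nabla v+qI$, it follows that

$$
\mathcal F_S(v,\tau;0)\approx\|v\|_1^2+\sum_i\|\tau_i\|_\rho^2.
$$

Now apply Corollary 3.3 to each row. ∎

### 7.2. The time-harmonic Maxwell equations

Let $n=3$, let $\varepsilon$ and $\mu^{-1}$ be matrix functions in $L^\infty$, and let $j\in L^2$. Suppose that

$$
B(E,F)=(\mu^{-1}\nabla\times E,\nabla\times F)-k^2(\varepsilon E,F)
$$

induces an isomorphism of $H_0(\mathrm{curl};\Omega)$ onto its dual. We seek $E\in H_0(\mathrm{curl};\Omega)$ such that $B(E,F)=(j,F)$ for all $F\in H_0(\mathrm{curl};\Omega)$.

With $\omega_0=\operatorname{diam}\Omega$, we have $H_0(\mathrm{curl};\Omega)=\Sigma^1_{\omega_0}$. On $\Sigma^1_{\omega_0}\times\Sigma^1_\rho\times\Sigma^2_\rho$, define

$$
\begin{aligned}
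\mathcal F_M(E,H,D;j)={}&\|H-\mu^{-1}\nabla\times E\|^2+\|D-k^2\varepsilon E-j\|^2\\
&+\|\rho(\nabla\times H-D)\|^2+\|\rho\nabla\cdot D\|^2 .
\end{aligned}
$$

Let $\mathcal J_M$ be obtained by writing each of the three fields as $Y+d\Psi$ and adding the three gauge terms.

**Theorem 7.2.** *For $j=0$, the functional $\mathcal J_M$ is equivalent to the squared product $H^1$ norm of $Z^1_{\omega_0}\times Z^1_\rho\times Z^2_\rho$. For general $j$, its unique zero is $(\Lambda E,\Lambda H,\Lambda D)$, where $E$ is the exact solution, $H=\mu^{-1}\nabla\times E$, and $D=k^2\varepsilon E+j$.*

*Proof.* The exact fields satisfy $\nabla\times H=D$ and $\nabla\cdot D=0$. By (2.5), they lie in the stated spaces, and $\mathcal F_M$ vanishes there.

Now let $(E,H,D)$ be arbitrary. By Theorem 3.2 with $\omega=\omega_0$, every $F\in H_0(\mathrm{curl};\Omega)$ has the form $F=W+\nabla q$, with $W,q\in H^1_0$ and $\|W\|_1+\|q\|_1\le C\|F\|_{H(\mathrm{curl})}$. Integration by parts, justified by density and (2.2), gives

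$$
\begin{aligned}
B(E,F)={}&(\mu^{-1}\nabla\times E-H,\nabla\times F)+(D-k^2\varepsilon E,F)\\
&+(\rho(\nabla\times H-D),\,W/\rho)+(\rho\nabla\cdot D,\,q/\rho).
\end{aligned}
$$

Hence $\|E\|_{H(\mathrm{curl})}^2\le C\mathcal F_M(E,H,D;0)$. The triangle inequality gives the same bound for $\|H\|_\rho^2$ and $\|D\|_\rho^2$, and also the reverse inequality. Now apply Corollary 3.3 to each field. ∎

For both problems, the proofs in Section 5 give quasi-optimal and convergent nodal methods, built-in error estimators, and block Laplace preconditioners. The rates of Section 6 also hold for the Stokes problem. There is no conflict with [12], because the discrete electric field is the sum of a nodal field and the gradient of a nodal function, and so need not be in $H^1$.

## 8. Concluding Remarks

The $H^1$-ellipticity of a least-squares formulation does not require $H^2$ regularity of the underlying problem. With a regular decomposition and the gauge (3.3), it follows from well-posedness alone. The same gauge serves general second-order elliptic equations, the Stokes equations, and the Maxwell equations.

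Several questions are not settled here. For mixed and Neumann conditions, and for the Maxwell equations, we prove quasi-optimality and convergence but no rate. Corollary 6.3 uses global Sobolev regularity, so for a flux with jumps it covers only $s<1/2$. Estimates under piecewise regularity, rates above first order, and robustness in the coefficient contrast need further analysis. All integrals are assumed to be evaluated exactly.
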